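\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sg}{\mathrm{S}}
\newcommand{\gp}{\mathrm{G}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exem}[teo]{Example}

\begin{document}

\title{On Gonality and Scrolls of Monomial Curves via Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14H20, 14H45, 14H51}
\keywords{gonality, canonical model, rational normal scroll, monomial curve}

\begin{abstract}
Let $C$ be a rational monomial curve, with canonical model $C'$. Lara, Martins
and Souza proved that the gonality of $C$ exceeds by one the least dimension of
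a rational normal scroll containing $C'$. We give a short proof, in any
characteristic. One inequality follows from duality after subtracting a multiple
of a smooth point. The other follows from duality after taking orders of
vanishing at the origin. With a lemma of linear algebra in place of this last
step, the proof applies to every integral projective curve of positive genus.
\end{abstract}

\maketitle

\section*{Introduction}

It has been known since Enriques and Babbage \cite{En,B} that a trigonal
canonical curve lies on a surface scroll. More generally, a complete pencil of
degree $d$ on a smooth canonical curve sweeps out a $(d-1)$-fold scroll, as
explained by Eisenbud and Harris \cite{EH} and by Schreyer \cite{Sc}. Rosa and
St\"ohr \cite{RS} carried the trigonal case over to Gorenstein curves, with
pencils given by torsion free sheaves. For a non-Gorenstein curve $C$, the role
of the canonical curve passes to Rosenlicht's canonical model $C'$ \cite{R,KM}.

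In this setting, after the cases of low gonality in \cite{LMM}, Lara, Martins
and Souza proved in \cite[Thm.~4.3]{LMS} that a rational monomial curve of
positive genus is $d$-gonal exactly when $d-1$ is the least dimension of a scroll
containing $C'$. They argue by induction on $d$, starting from the classification
of curves of gonality two \cite{KM,Mt}. They identify the dualizing sheaf by
computing local degrees, and turn a scroll into arithmetic progressions of common
difference $r$ by a lemma of \cite{LMM}. They then compute the degree of
$\oo+t^r\oo$ case by case, lowering $r$ and starting again whenever this degree
is too large. For the converse they use a lemma of Andreotti and Mayer \cite{AM}.

The proof given here needs no induction, classification, local degree or descent,
and neither of the two lemmas. It uses only duality and the description of the
dualizing sheaf by residues. The point is to estimate $h^1$ of a sheaf instead of
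its degree.

In Section \ref{secgon} we show that an $m$-fold scroll containing $C'$ yields a
pencil of degree at most $m+1$, on any curve. In Section \ref{secmon} we reverse
this for monomial curves and obtain their result, Theorem \ref{thmmain}. It holds
whether one admits all scrolls, as in \cite[Sec.~1.4]{LMS}, or only those written
in the monomial coordinates, as in \cite[Lem.~4.2]{LMS}. Section \ref{secscr},
which is not used for Theorem \ref{thmmain}, gives the converse for arbitrary
curves.

Several ingredients have precedents. The dictionary between pencils and matrices
with two rows is classical \cite{EH,Sc}. A smooth point is subtracted in
\cite[Cor.~2.3]{LMS} to show that pencils of minimal degree are complete. The
idea of replacing a function by its lowest monomial appears in the work of
Feital, Galdino, Martins and Souza \cite[Lem.~5.1]{FGMS} on unicuspidal curves,
where it serves to compare local degrees (see also
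\cite[Lem.~2.2, Rem.~2.3]{FGS}).

The statement for arbitrary curves is not new either. It is quoted without proof
in \cite[(3.7)]{FGMS} as Theorem 5.2 of a work labelled [KM2] there, which we
understand to be by Kleiman and Martins. We have not had access to that work, so
we cannot compare its argument with ours or exclude an overlap. The comparison
above is with \cite{LMS}, the only proof available to us.

\section{Preliminaries}

Throughout, $C$ is an integral projective curve of arithmetic genus $g\geq 1$
over an algebraically closed field $k$. We write $\oo$ for its structure sheaf,
$K$ for its function field and $\overline{C}$ for its normalization. A
\emph{sheaf} means a coherent torsion free sheaf of rank $1$ on $C$, which we
always realize inside the constant sheaf $K$.

\subsection{Degree and Gonality}

The \emph{degree} of a sheaf $\F$ is
\begin{equation}\label{equdeg}
\deg\F:=\chi(\F)-\chi(\oo)=g-1+h^0(\F)-h^1(\F).
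\end{equation}
As in \cite{LMS}, the \emph{gonality} $\gon(C)$ is the least degree of a sheaf
$\F$ with $h^0(\F)\geq 2$. A sheaf attaining this minimum is said to
\emph{compute} the gonality.

\subsection{Duality and the Canonical Model}

We use two standard facts on the dualizing sheaf $\omega$. The first is its
defining property: $\Hom(\F,\omega)$ is dual to $H^1(\F)$ for every $\F$
\cite[Sec.~III.7]{Ha}. The second is Rosenlicht's description: for $R\in C$, the
stalk $\omega_R$ consists of the rational differentials $\eta$ such that
\begin{equation}\label{equres}
\sum_{\overline{R}}\Res_{\overline{R}}(f\eta)=0
\qquad\text{for all } f\in\oo_R,
\end{equation}
where $\overline{R}$ runs over the points of $\overline{C}$ above $R$; see
\cite[Ch.~IV]{Se} or \cite[Sec.~5.2]{Co}.

Dividing by a fixed nonzero differential $\lambda$, we realize $\omega$ inside
$K$. Then
$$
H:=H^0(\omega)\subset K
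$$
has dimension $g$. A basis of $H$ defines a morphism
$\overline{C}\to\pp^{g-1}$, whose image is the \emph{canonical model} $C'$. Thus
systems of homogeneous coordinates on $\pp^{g-1}$ correspond to bases of $H$, and
a form vanishes on $C'$ exactly when its value on the basis is $0\in K$.

A map between sheaves is multiplication by an element of $K$. So duality reads
\begin{equation}\label{equdual}
h^1(\F)=\dim W(\F),\qquad\text{where}\quad
W(\F):=\{f\in K\mid f\F\subset\omega\}.
\end{equation}
In particular, if $\F$ computes the gonality, then \eqref{equdeg} and
\eqref{equdual} give
\begin{equation}\label{equpen}
\dim W(\F)\geq g+1-\gon(C)
\qquad\text{and}\qquad
H^0(\F)\cdot W(\F)\subset H.
\end{equation}

\subsection{Scrolls}

Divide a system of homogeneous coordinates on $\pp^{g-1}$ into $m$ blocks
$X_{i,0},\ldots,X_{i,n_i}$, with $1\leq i\leq m$ and $n_i\geq0$. The associated
\emph{$m$-fold scroll} is cut out by the $2\times2$ minors of the matrix whose
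$g-m$ columns are
$$
\begin{pmatrix}X_{i,j-1}\\ X_{i,j}\end{pmatrix},
\qquad 1\leq i\leq m,\quad 1\leq j\leq n_i .
$$
It may be singular, and it has dimension $m$ if $m<g$. Set
$$
\sigma(C):=\min\{m\mid C'\text{ lies on an $m$-fold scroll}\}.
$$
The empty matrix, $m=g$, affects this minimum only if $g=1$, since a single
column also defines all of $\pp^{g-1}$. In that case the point $C'=\pp^0$ counts
as a $1$-fold scroll, the rational normal curve of degree $0$, as it does in
\cite{LMS}.

For $x\in K\setminus k$, call a sequence $f,xf,\ldots,x^nf$ in $K$, with
$n\geq0$, an \emph{$x$-string}. Let $(f_{i,j})$ be the basis of $H$ corresponding
to $(X_{i,j})$. The minors vanish on $C'$ exactly when all the ratios
$f_{i,j}/f_{i,j-1}$ have a common value $x$, and this value is nonconstant by
linear independence. If there are no columns, any $x\in K\setminus k$ will do. So
the definition amounts to the following.
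\begin{itemize}
\item[$(*)$] \emph{$C'$ lies on an $m$-fold scroll if and only if, for some
$x\in K\setminus k$, the space $H$ has a basis consisting of $m$ disjoint
$x$-strings.}
\end{itemize}

\section{Gonality via Scrolls}\label{secgon}

The first row of the matrix of a scroll bounds $h^1$ of a sheaf from below, and
this is enough to bound the gonality.

\begin{teo}\label{thmgon}
If $C'$ lies on an $m$-fold scroll, then $\gon(C)\leq m+1$.
\end{teo}

\begin{proof}
Take $x$ and a basis of $H$ as in $(*)$, and set $\F:=\oo+x\oo$. Each of the
$g-m$ basis elements $f$ which do not end a string satisfies $f,xf\in H$, that
is, $f\in W(\F)$. Hence $h^1(\F)\geq g-m$ by \eqref{equdual}.

Since $1,x\in H^0(\F)$, the integer $n:=h^0(\F)-2$ is nonnegative. Let $R$ be a
smooth point of $C$. The subsheaf $\F(-nR)$ has colength $n$ in $\F$, so it has
degree $\deg\F-n$ and at least two independent sections. Therefore, by
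\eqref{equdeg},
\[
\gon(C)\leq\deg\F-n=g+1-h^1(\F)\leq m+1. \qedhere
\]
\end{proof}

\section{Scrolls via Gonality}\label{secscr}

Here we prove the converse for arbitrary curves. A reader interested only in
monomial curves may go directly to Section \ref{secmon}. The next statement is a
form of the lemma of Andreotti and Mayer \cite[Lem.~5]{AM}, and we include a
proof.

\begin{lema}\label{lemstr}
Fix $x\in K\setminus k$. For a finite dimensional subspace $V\subset K$, set
$V':=V\cap x^{-1}V$. Then $V$ has a basis consisting of $\dim V-\dim V'$ disjoint
$x$-strings.
\end{lema}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. If $V\neq0$, then
$V'\neq V$, because $x$ is transcendental over $k$. So $V'$ has a basis made of
$c:=\dim V'-\dim V''$ strings. Prolong each of them by one term. This gives
$\dim V'+c$ elements spanning $V'+xV'\subset V$. As $V'\cap xV'=xV''$, their span
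has dimension $\dim V'+c$, so they are independent. Complete them to a basis of
$V$ with $\dim V-\dim V'-c$ strings of one term.
\end{proof}

\begin{coro}
For every integral projective curve $C$ of positive genus,
$\gon(C)=\sigma(C)+1$.
\end{coro}

\begin{proof}
Let $\F$ compute the gonality, take independent $y,z\in H^0(\F)$, and set
$x:=z/y$. By \eqref{equpen}, the space $H'=H\cap x^{-1}H$ contains $yW(\F)$, so
$\dim H'\geq g+1-\gon(C)$. Lemma \ref{lemstr} and $(*)$ yield
$\sigma(C)\leq\gon(C)-1$. The opposite inequality is Theorem \ref{thmgon}.
\end{proof}

\section{The Case of Rational Monomial Curves}\label{secmon}

A \emph{rational monomial curve} is the image $C$ of a morphism
$$
\pp^1\longrightarrow\pp^N,\qquad t\longmapsto(t^{a_0}:t^{a_1}:\ldots:t^{a_N}),
\qquad 0=a_0<a_1<\ldots<a_N.
$$
Dividing the $a_i$ by their greatest common divisor does not change $C$, so we
assume this divisor is $1$. Then $K=k(t)$ and $\overline{C}=\pp^1$. Let $P$ and
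$Q$ be the images of $0$ and $\infty$. Let $\sg_P$ and $\sg_Q$ be the numerical
semigroups generated by the $a_i$ and by the $a_N-a_i$, with sets of gaps $\gp_P$
and $\gp_Q$. The curve is covered by the charts
$$
C\setminus\{Q\}=\Spec k[t^s\mid s\in\sg_P],\qquad
C\setminus\{P\}=\Spec k[t^{-s}\mid s\in\sg_Q],
$$
which meet in $\Spec k[t,t^{-1}]$. We take $\lambda:=dt/t$ and set
$$
A:=(-\gp_P)\cup\gp_Q\subset\mathbb{Z}.
$$
Up to a shift of the exponents, the following is \cite[Thm.~4.1]{LMS}. It can be
read directly from the residues.

\begin{lema}\label{lemmon}
The monomials $t^a$, with $a\in A$, form a basis of $H$.
\end{lema}

\begin{proof}
Away from $P$ and $Q$, condition \eqref{equres} says that $\eta$ has no pole,
that is, $\eta/\lambda$ is a Laurent polynomial $\sum c_at^a$. Then
$\Res_0(t^s\eta)=c_{-s}$ and $\Res_\infty(t^{-s}\eta)=-c_s$. The ring $\oo_P$
contains the $t^s$ with $s\in\sg_P$, and all its elements expand as power series
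with exponents in $\sg_P$. So the condition at $P$ is that $c_{-s}=0$ for all
$s\in\sg_P$. Likewise, the condition at $Q$ is that $c_s=0$ for all $s\in\sg_Q$.
The exponents left free are those in $A$.
\end{proof}

We can now prove the theorem of Lara, Martins and Souza.

\begin{teo}\label{thmmain}
A rational monomial curve $C$ of genus $g\geq1$ has gonality $d$ if and only if
$C'$ is contained in a $(d-1)$-fold scroll and in no scroll of lower dimension.
Moreover, such a scroll can be obtained by merely reordering the monomial
coordinates $t^a$, $a\in A$, and
$$
\gon(C)=1+\min_{r\geq1}\,\#\{a\in A\mid a+r\notin A\}.
$$
\end{teo}

\begin{proof}
For $r\geq1$, split $A$ into maximal arithmetic progressions of common difference
$r$. Counting last terms, we see that there are
$$
m(r):=\#\{a\in A\mid a+r\notin A\}
$$
of them. They split the monomial basis of $H$ into $t^r$-strings, so they put
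$C'$ on an $m(r)$-fold scroll written in the monomial coordinates. Together with
Theorem \ref{thmgon}, this gives
$$
\gon(C)-1\leq\sigma(C)\leq m(r)\qquad\text{for all } r\geq1.
$$
Thus every assertion follows once we find an $r$ with $m(r)\leq\gon(C)-1$.

Let $v$ be the order of vanishing at $t=0$. By Gaussian elimination, $v$ takes
exactly $\dim V$ values on the nonzero elements of a finite dimensional subspace
$V\subset k(t)$. For $V=H$ these values form $A$, by Lemma \ref{lemmon}.

Let $\F$ compute the gonality. As $h^0(\F)\geq2$, there are nonzero
$y,z\in H^0(\F)$ with $r:=v(z)-v(y)>0$. For each nonzero $f\in W(\F)$, both $yf$
and $zf$ lie in $H$, so
$$
a:=v(yf)\in A\qquad\text{and}\qquad a+r=v(zf)\in A.
$$
As $f$ varies, $a$ takes $\dim W(\F)$ distinct values. Since $\#A=g$, we conclude
from \eqref{equpen} that
\[
m(r)\leq g-\dim W(\F)\leq\gon(C)-1. \qedhere
\]
\end{proof}

The example below shows why no descent on $r$ is needed.

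\begin{exem}
Let $C$ be the plane quintic $(1:t^2:t^5)$. Then $\sg_P=\langle2,5\rangle$,
$\sg_Q=\langle3,5\rangle$ and $A=\{-3,-1,1,2,4,7\}$. One finds $m(r)=3$ for
$r=2,3,5$, and $m(r)\geq5$ otherwise. Hence $\gon(C)=4$. For $r=5$, the
progressions $\{-3,2,7\}$, $\{-1,4\}$ and $\{1\}$ define a scroll of least
dimension, and yet $\oo+t^5\oo=\oo_C(1)$ has degree $5$. In this situation the
proof in \cite{LMS} must lower $r$ and compare the two partitions of $A$. The
proof of Theorem \ref{thmgon} keeps $r$. The excess in degree comes with an extra
section, here $t^2$, and subtracting a smooth point leaves a pencil of
degree $4$.
\end{exem}

\end{document}
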